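\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{definition}[theorem]{\bf Definition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{example}[theorem]{\bf Example}
\newenvironment{proof}{\noindent{\em Proof:}}{\quad\hfill$\Box$\vspace{2ex}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tp}{{}^{t}\!}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{center}
{\LARGE\bf Existence and moduli of holomorphic 2-spheres of constant curvature in the complex hyperquadric}
\end{center}
\begin{center}
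Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.}
We determine all pairs $(d,n)$ for which the hyperquadric of $\C P^n$ contains a linearly full holomorphic 2-sphere of constant curvature and degree $d$. They are the pairs with $d\le n\le 2d+1$, apart from eight known exceptions. The moduli space of these 2-spheres is shown to have dimension exactly $d^2-d-4-\binom{2d+2-n}{2}$ when $4\le d\le n-2$, and for every admissible degree when $n\ge14$. The same number is a lower bound in all other cases. This completes the existence theorem of Chi, Xie and Xu and replaces their dimension estimate by the exact value.

\section{Introduction}

Two basic questions about a compact symmetric space are which minimal 2-spheres of constant curvature it contains, and on how many parameters they depend. For $\C P^n$ both are settled by rigidity. The holomorphic ones are Veronese curves \cite{Calabi}, and the others belong to the Veronese sequences \cite{BO,BJRW}. Rigidity fails for the hyperquadric
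$$\mathcal{Q}_{n-1}=\{z_0^2+\cdots+z_n^2=0\}\subset\C P^n,$$
as Chi and Zheng \cite{CZ} found in $\mathcal{Q}_4\cong G(2,4,\C)$. The homogeneous minimal 2-spheres of $\mathcal{Q}_{n-1}$ were classified by Peng, Wang and Xu \cite{PWX}. Recently, Jiao and Jie \cite{JJ1,JJ2} reduced the general classification to a list of models subject to algebraic embedding conditions, without determining the solution sets of those conditions. This paper studies the solution sets in the holomorphic case.

A curve in $\mathcal{Q}_{n-1}$ is {\em linearly full} if it lies in no hyperplane defined over $\R$. Let $\M_{d,n}$ be the moduli space of linearly full holomorphic 2-spheres of constant curvature and degree $d\geq1$ in $\mathcal{Q}_{n-1}$, modulo $O(n+1;\R)$ and reparametrization. It is empty unless $d\le n\le 2d+1$.

{\bf Problem 1.} {\em For which $(d,n)$ is $\M_{d,n}$ nonempty?}

{\bf Problem 2.} {\em What is the real dimension of $\M_{d,n}$?}

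The case $n=2d+1$ was treated by Macia, Nagatomo and Takahashi \cite{MNT}; there the dimension is $d^2-d-4$ for $d\geq3$. The closest work to ours is that of Chi, Xie and Xu \cite{CXX}, who described $\M_{d,n}$ by singular values of complex symmetric matrices. They proved existence for $3\le d\le n-2$, and gave the lower bound $(n-d)^2-11(n-d)+33$ for the dimension when $3\le (n-1)/2<d\le n-5$. They left the two highest degrees $d=n-1$ and $d=n$ as their Question 1. Besides low-dimensional cases, the classical example there is the homogeneous 2-sphere with $n=d$ even. Our first result solves {\bf Problem 1}.

\begin{theorem}\label{thmA}
$\M_{d,n}$ is nonempty if and only if $d\le n\le 2d+1$ and $(d,n)$ is not one of
\begin{equation}\label{list}
(1,1),\ (1,2),\ (2,3),\ (2,4),\ (3,3),\ (3,4),\ (4,5),\ (5,5).
\end{equation}
\end{theorem}

Thus the maximal degree $d=n$ occurs for every $n\ne1,3,5$, and the degree $d=n-1$ occurs exactly when $n\ge6$. The emptiness for the pairs \eqref{list} was known (see Proposition~\ref{known}); what is new is that there are no others. As to {\bf Problem 2}, set
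\begin{equation}\label{D}
D(d,n):=d^2-d-\tbinom{2d+2-n}{2}.
\end{equation}

\begin{theorem}\label{thmB}
If $\M_{d,n}$ is nonempty, then $\dim\M_{d,n}\ge D(d,n)-4$. Moreover,
$$\dim\M_{d,n}=d^2-d-4-\tbinom{2d+2-n}{2}$$
in each of the following cases.

{\bf (1)} $d\ge4$ and $d+2\le n\le 2d+1$.

{\bf (2)} $d\ge12$ and $n=d+1$.

{\bf (3)} $d\ge14$ and $n=d$.

\noindent In particular, if $n\ge14$, the formula holds for every $d$ with $(n-1)/2\le d\le n$.
\end{theorem}

Case (1) contains the whole range of the estimate in \cite{CXX}. For $n=d+5$, for instance, that estimate is $3$, while the dimension is $(d^2+5d-20)/2$. Together with the known cases $d\le3$ and $(d,n)=(4,4)$, Theorem~\ref{thmB} gives $\dim\M_{d,n}$ for all but fifteen pairs, namely $(d,d+1)$ with $5\le d\le11$ and $(d,d)$ with $6\le d\le13$. For these we obtain only a lower bound. Some restriction is necessary, because the formula fails at $(6,6)$; see Example~\ref{six}.

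The number $D(d,n)$ is the count of unknowns minus equations. The equations are real and not everywhere transversal, so both inequalities need proof.

Section~\ref{sec2} recalls the matrix description of $\M_{d,n}$ and gives an equivariant criterion for the lower bound. Existence and the lower bound are proved in Section~\ref{sec3}. The upper bound is obtained by complexification for $d\le n-2$ in Section~\ref{sec4}, and by an induction over critical manifolds for $d\geq n-1$ in Section~\ref{sec5}. Section~\ref{sec6} passes to the moduli space.

\section{Preliminaries}\label{sec2}

We use the standard facts on semialgebraic sets in \cite{BCR}, in particular Hardt's triviality theorem and the existence of semialgebraic sections. The symbol $\dim$ denotes the real dimension for semialgebraic sets and real vector spaces, and $\dim_\C$ denotes the complex dimension.

\subsection{Quadrics containing the Veronese curve.}
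Throughout, $N:=d+1$ and $c:=n-d$. Let $V_m$ be the space of binary forms of degree $m$, written as polynomials of degree at most $m$ in $z$. Divisibility always refers to binary forms, so that roots at infinity are counted. Put $b_i:=\binom di^{1/2}$. We identify $V:=V_d$ with the Hermitian space $\C^N$ through the basis $b_iz^i$, $0\le i\le d$. The Veronese curve is $Z_d={}^t(b_0,b_1z,\dots,b_dz^d)$.

Identify $\Sym^2V$ with the complex symmetric matrices by $f\odot g=\frac12(f\,{}^tg+g\,\tp f)$, and set $\langle S,T\rangle=\mathrm{tr}(ST^*)$. The surjective linear map
$$\Pi:\Sym^2V\to V_{2d},\qquad \Pi(S)=\tp Z_dSZ_d=\sum_{i,j}s_{ij}b_ib_jz^{i+j},$$
is the multiplication of polynomials: $\Pi(f\odot g)=fg$. For a complex subspace $U\neq 0$ of $V$, write $U^2:=\Pi(\Sym^2U)$. Comparing the degrees of products gives
\begin{equation}\label{square}
\dim_\C U^2\ge2\dim_\C U-1,
\end{equation}
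with strict inequality if the degrees occurring in $U$ do not form an arithmetic progression.

Let $\Sigma_c$ be the set of $S\in\Sym^2V$ with $N-c$ singular values equal to $1$ and $c$ singular values less than $1$. Set
$$X_{d,n}:=\Sigma_c\cap\ker\Pi .$$
The group $U(1)\times SU(2)$ acts on $X_{d,n}$, by scalars and through the representation of $SU(2)$ on $V$.

\begin{prop}\label{moduli}{\rm\cite[Theorem 4.4 and Remark 4.6]{CXX}}
$\M_{d,n}\cong X_{d,n}/U(1)\times SU(2)$.
\end{prop}

We recall the reason. By Calabi's theorem the curve is $EZ_d$, where $E$ is an $(n+1)\times N$ matrix with $E^*E=I$. It lies in $\mathcal{Q}_{n-1}$ exactly when $S=\tp EE$ is in $\ker\Pi$. The identity $2|\re Ev|^2=|v|^2+\re\,{}^tvSv$ shows that $S$ determines $E$ up to $O(n+1;\R)$. It also shows that $S$ comes from a linearly full curve exactly when the right-hand side is positive semidefinite of rank $n+1$, that is, when $S\in\Sigma_c$. In particular $0\le c\le N$.

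\begin{prop}\label{known}{\rm\cite[Proposition 5.9 and Section 6]{CXX}}
$\M_{d,n}$ is empty for the pairs \eqref{list}.
\end{prop}

The cases $(4,5)$ and $(5,5)$ are originally due to Li and Jin; see \cite{CXX}.

\subsection{The manifolds $\Sigma_c$.}
By a {\em real subspace} of $V$ we mean the real span $F$ of an orthonormal set. The real span of $F\odot F$ is denoted by $\Sym^2_\R F$, and is identified with the symmetric operators on $F$. Every $S\in\Sym^2V$ has a Takagi decomposition $S=\sum\sigma_i\,w_i\odot w_i$, with $w_i$ orthonormal and $\sigma_i\geq0$ the singular values \cite[Corollary 4.4.4]{HJ}. For $\lambda>0$, the $w_i$ with $\sigma_i=\lambda$ span the real subspace
$$F_\lambda(S)=\{w\in V\mid S\bar w=\lambda w\}.$$

\begin{lemma}\label{normal}
$\Sigma_c$ is a connected submanifold of $\Sym^2V$. With respect to $\re\langle\ ,\ \rangle$, its normal space at $S$ is $\Sym_\R^2F_1(S)$. Consequently
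\begin{equation}\label{dimS}
\dim\Sigma_c=\tbinom{N+1}{2}+cN-\tbinom c2=D(d,n)+2(2d+1).
\end{equation}
\end{lemma}

\begin{proof}
We have $S\in\Sigma_c$ if and only if the real quadratic form $|v|^2-\re\langle v\odot v,S\rangle$ is positive semidefinite of corank $N-c$, and its kernel is then $F_1(S)$. Such forms make up a manifold, whose tangent vectors are the forms vanishing on the kernel. The map sending $\dot S$ to the restriction of $\re\langle v\odot v,\dot S\rangle$ to $F_1(S)$ is onto the quadratic forms on $F_1(S)$, and its kernel is $(\Sym^2_\R F_1(S))^\perp$. Transversality gives the normal space and the codimension $\binom{N-c+1}2$. Connectedness follows from the Takagi decomposition.
\end{proof}

\subsection{An equivariant lower bound.}
The next lemma is a local version of the Bourgin--Yang theorem for tori and $2$-tori (see \cite{MMS}), proved by the usual Euler class argument. It requires transversality only on a fixed point set.

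\begin{lemma}\label{BY}
Let $G=S^1$ or $G=\mathbb{Z}_2\times\mathbb{Z}_2$ act linearly on $\Sym^2V$ and $V_{2d}$, so that $\Sigma_c$ is invariant and $\Pi$ is equivariant. Suppose $S\in X_{d,n}$ is fixed by $G$, and $\Pi:\Sigma_c^G\to V_{2d}^G$ is a submersion at $S$. Then $\dim X_{d,n}\ge D(d,n)$.
\end{lemma}

\begin{proof}
Write $V_{2d}=V_{2d}^G\oplus B$ with $B$ invariant and $b=\dim B$, and let $\Pi=(\Pi',\Pi'')$ accordingly. Let $Y$ be the set of zeros of $\Pi'|_{\Sigma_c}$ at which this map is a submersion. It is an invariant manifold of dimension $D(d,n)+b$ containing $S$. The zero set of $\Pi''$ on $Y$ is $Z=Y\cap X_{d,n}$.

Take coefficients $\mathbb{Q}$ for $G=S^1$ and $\mathbb{Z}_2$ otherwise, so that $H^*(BG)$ is a polynomial ring. Since $B^G=0$, the Euler class of $B$ is a product of nonzero linear forms, and hence is nonzero. The Thom class of $B$ pulls back under $\Pi''$ to a class in $H_G^b(Y,Y\setminus Z)$, whose restriction to $S$ is this Euler class. So $H^b_G(Y,Y\setminus Z)\ne0$.

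If $\dim Z<\dim Y-b$, then duality gives $H^j(Y,Y\setminus Z)=0$ for all $j\le b$. The Serre spectral sequence then gives $H^b_G(Y,Y\setminus Z)=0$, a contradiction.
\end{proof}

\section{Existence of constantly curved holomorphic 2-spheres}\label{sec3}

Together with Propositions~\ref{moduli} and~\ref{known}, the following result proves Theorem~\ref{thmA}.

\begin{theorem}\label{lower}
Suppose $d\le n\le 2d+1$ and $(d,n)$ is not in \eqref{list}. Then $X_{d,n}$ is nonempty and $\dim X_{d,n}\ge D(d,n)$.
\end{theorem}

For $1\le k\le d$, consider symmetric matrices supported on the anti-diagonal $i+j=k$, with entries $x_i=s_{i,k-i}$ for $0\le i\le k/2$. Their singular values are $|x_i|$ twice for each $i<k/2$, then $|x_{k/2}|$ once if $k$ is even, and $d-k$ zeros. The condition $\Pi(S)=0$ reads
\begin{equation}\label{polygon}
\sum_{0\le i\le k/2}a_ix_i=0,\qquad a_i=2b_ib_{k-i}\ \ (i<k/2),\qquad a_{k/2}=b_{k/2}^2 .
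\end{equation}
These matrices are the fixed points of the circle action $s_{ij}\mapsto t^{i+j-k}s_{ij}$. For the corresponding action on $V_{2d}$, the fixed space is $\C z^k$. Hence Lemma~\ref{BY} applies to a solution of \eqref{polygon} in $\Sigma_c$ as soon as
\begin{equation}\label{good}
\text{some }|x_i|<1,\ \text{ or the $x_i$ do not all lie on one real line through $0$.}
\end{equation}
Indeed, in the first case we vary that $x_i$ freely, and in the second we vary the arguments of the $x_i$.

\begin{lemma}\label{sides}
Let $d\ge3$ and $h=[(k-1)/2]$. Then $a_h>a_i$ for all $i\ne h$. Moreover, $a_h<\sum_{i\ne h}a_i$ in the following cases.

{\bf (1)} $k=d$, where $d=6$ or $d\ge8$.

{\bf (2)} $k=d-1$, where $d\ge5$ is odd.
\end{lemma}

\begin{proof}
For $i<h$, the inequality $a_i<a_h$ follows from the strict log-concavity of the binomial coefficients. If $k=2h+2$, then
$$\Big(\frac{a_h}{a_{h+1}}\Big)^2=4\cdot\frac{h+1}{h+2}\cdot\frac{d-h-1}{d-h}>1,$$
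since both fractions are at least $1/2$, and both equal $1/2$ only for $d=2$.

{\bf (1)} Here $\sum a_i=2^d$, so we need $\binom dh<2^{d-2}$. This reads $15<16$ for $d=6$ and $126<128$ for $d=9$. Passing from $d$ to $d+2$ multiplies $\binom dh/2^d$ by $\frac{(d+1)(d+2)}{d(d+4)}$ for even $d$, and by $\frac{d+2}{d+3}$ for odd $d$. Both factors are less than $1$.

{\bf (2)} Write $d=2q+1$, so that $h=q-1$. Put
$$u=\frac{b_{q-1}}{b_q}=\sqrt{\frac{q}{q+2}},\qquad v=\frac{b_{q-2}}{b_q}=\sqrt{\frac{q(q-1)}{(q+2)(q+3)}} .$$
Then $a_q:a_{q-1}:a_{q-2}=1:2u:2uv$, and it suffices to show $2u(1-v)<1$. The left side is $\sqrt2(1-1/\sqrt{10})<0.97$ for $q=2$, and $2\sqrt{3/5}\,(1-1/\sqrt5)<0.86$ for $q=3$. For $q\ge4$ we have $u<1$ and $v>1/2$.
\end{proof}

For $d=k=7$ equation \eqref{polygon} has no unimodular solution, because $35>1+7+21$. This case needs three anti-diagonals.

\begin{lemma}\label{seven}
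$X_{7,7}$ is nonempty and has dimension at least $D(7,7)=6$.
\end{lemma}

\begin{proof}
Let $G=\mathbb{Z}_2\times\mathbb{Z}_2$ be generated by $s_{ij}\mapsto(-1)^{i+j+1}s_{ij}$ and $s_{ij}\mapsto s_{7-i,7-j}$. A fixed matrix $S$ is determined by
$$A_{\alpha\beta}=s_{2\alpha,\,7-2\beta},\qquad 0\le\alpha,\beta\le3 .$$
This identifies $\Sigma_0^G$ with the symmetric unitary $4\times4$ matrices $A$, and
$$\Pi(S)=2\sum_{\alpha,\beta}\gamma_\alpha\gamma_\beta A_{\alpha\beta}\,z^{7+2(\alpha-\beta)},\qquad(\gamma_0,\dots,\gamma_3)=(1,\sqrt{21},\sqrt{35},\sqrt7).$$
Order the indices as $(0,2,1,3)$, let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and take the symmetric unitary matrix
$$A=\frac1{\sqrt{91}}\diag\big(7I+\ii\sqrt{42}\,J,\ -9I-\ii\sqrt{10}\,J\big).$$
Then $\Pi(S)=0$, because $7-21\cdot9+35\cdot7-7\cdot9=0$ and $35\cdot42=147\cdot10$.

It remains to check the hypothesis of Lemma~\ref{BY}. By Lemma~\ref{normal}, it fails only if some nonzero matrix $H_{\alpha\beta}=\gamma_\alpha\gamma_\beta h_{|\alpha-\beta|}$, with $h_j\in\C$, lies in $\Sym^2_\R F_1(A)$. This means that $H\bar A$ is Hermitian, that is, $H\bar A=A\bar H$. In the above order,
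$$H=\begin{pmatrix}
h_0&\sqrt{35}\,h_2&\sqrt{21}\,h_1&\sqrt7\,h_3\\
\sqrt{35}\,h_2&35h_0&\sqrt{735}\,h_1&\sqrt{245}\,h_1\\
\sqrt{21}\,h_1&\sqrt{735}\,h_1&21h_0&\sqrt{147}\,h_2\\
\sqrt7\,h_3&\sqrt{245}\,h_1&\sqrt{147}\,h_2&7h_0
\end{pmatrix}.$$
Number rows and columns from $1$ to $4$. The first two diagonal entries of $H\bar A$ are real only if $h_0\in\R$ and $h_2\in\ii\R$. The entries $(1,2)$ and $(3,4)$ of $H\bar A=A\bar H$ then give
$$14\sqrt{35}\,h_2=36\sqrt{42}\,\ii h_0,\qquad18\sqrt{147}\,h_2=28\sqrt{10}\,\ii h_0,$$
whence $h_0=h_2=0$. The entry $(2,3)$ gives
$$(-9\sqrt{105}+\ii\sqrt{350})\,h_1=(7\sqrt{105}+\ii\sqrt{126})\,\bar h_1 .$$
The two coefficients have different moduli, so $h_1=0$. Finally, the entry $(1,3)$ gives $h_3=0$.
\end{proof}

We now prove Theorem~\ref{lower}.

\vspace{1mm}
\begin{proof}
If $n=2d+1$, then $X_{d,n}$ is a neighborhood of $0$ in $\ker\Pi$, of dimension $d^2-d$. For $(2,2)$ and $(4,4)$ we have $D(d,n)<0$, and $k=d$, $x_i=(-1)^i$ solves \eqref{polygon}. The pair $(7,7)$ is Lemma~\ref{seven}. In each remaining case $d\ge3$, and we give a solution of \eqref{polygon} in $\Sigma_c$ satisfying \eqref{good}.

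Suppose $d+2\le n\le 2d$. We follow \cite[Section 5]{CXX} and take $k=2d+2-n$. Choose $x_i=\pm1$ for $i\ne h$ one after another, each with sign opposite to the sum formed so far. Then $|\sum_{i\ne h}a_ix_i|\le\max_{i\ne h}a_i<a_h$, so \eqref{polygon} determines $x_h$ with $|x_h|<1$. The singular value $1$ has multiplicity $k-1=N-c$.

In the two cases of Lemma~\ref{sides}, the $a_i$ are the side lengths of a nondegenerate convex polygon. Its unit edge directions $x_i$ satisfy \eqref{polygon} and \eqref{good}. Case (1) settles $n=d$, and case (2) settles $n=d+1$ for odd $d$.

Finally, let $n=d+1$ with $d\ge6$ even, and take $k=d$. The polygon inequality persists when $a_{d/2}$ is replaced by $(1-\varepsilon)a_{d/2}$ for small $\varepsilon>0$. This gives a solution with $|x_{d/2}|=1-\varepsilon$ and all other $|x_i|=1$.
\end{proof}

\section{The upper bound for degree $d\le n-2$}\label{sec4}

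\begin{theorem}\label{upper1}
If $d\ge4$ and $d+2\le n\le 2d+1$, then $\dim X_{d,n}\le D(d,n)$.
\end{theorem}

The case $c=N$ is clear, so let $2\le c<N$. Consider the complex constructible set
$$\mathcal X=\{(S,T)\in\ker\Pi\times\ker\Pi\mid\rank(I-TS)=c\}.$$
The map $S\mapsto(S,\bar S)$ embeds $X_{d,n}$ into the intersection of $\mathcal X$ with a real form of $\ker\Pi\times\ker\Pi$. Hence $\dim X_{d,n}\le\dim_\C\mathcal X$. We estimate the latter by projecting to $S$, and then to $K=\ker S\subset V$.

Put $k=\dim_\C K$; on $\mathcal X$ we have $k\le c$. Let $K^\circ$ be the annihilator of $K$ for the bilinear form ${}^tv\,w$, which is the image of $S$. Define an integer $x(K)$ as follows.
\begin{itemize}
\item If $k=0$, then $x(K)=0$.
\item If $K=\C g$, then $x(K)$ is the largest degree of a form whose square divides $g$.
\item If $k\ge2$, then $x(K)$ is the degree of the greatest common divisor of $K$.
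\end{itemize}

\begin{lemma}\label{fiber}
The fiber of $\mathcal X$ over $S$ has complex dimension at most
$$cN-\tbinom c2-(2d+1)+x(K).$$
\end{lemma}

\begin{proof}
Choose a complement $L$ of $K$, and write $T=T_1+T_2$ with $T_1\in\Sym^2L$ and $T_2\in K\odot V$. Then $ST_2S=0$, and $T_1\mapsto ST_1S$ is a rank-preserving isomorphism from $\Sym^2L$ to $\Sym^2K^\circ$. Let $S^-\in\Sym^2L$ satisfy $SS^-S=S$. Since the image of $I-TS$ contains $K$,
$$\rank(I-TS)=k+\rank(S-STS)=k+\rank(T_1-S^-).$$
Thus the matrices in the fiber have the form
$$T=S^-+\sum_{i=1}^{c-k}f_i\odot f_i+T_2,$$
where the $f_i\in L$ are linearly independent. The tuple $(f_i)$ is determined up to the free action of $O(c-k;\C)$, which has complex dimension $\binom{c-k}2$.

Suppose $k=0$. Given $f_3,\dots,f_c$, the equation $\Pi(T)=0$ prescribes the nonzero product $(f_1+\ii f_2)(f_1-\ii f_2)$. By unique factorization, $(f_1,f_2)$ varies in dimension at most $1$. The fiber therefore has dimension at most $(c-2)N+1-\binom c2$, as claimed.

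Suppose $k\ge1$, and let $g$ be the greatest common divisor of $K$, of degree $r$. Then $\Pi(K\odot V)=gV_{2d-r}$. This is clear for $k=1$. For $k\ge2$ it holds because two coprime forms of degree $d-r$ generate all forms of degree at least $2(d-r)-1$. So, given the $f_i$, a suitable $T_2$ exists only if
\begin{equation}\label{cong}
\Pi(S^-)+\sum f_i^2\equiv0\pmod g,
\end{equation}
and it then varies in dimension $kN-\binom k2-(2d+1-r)$. Ignoring \eqref{cong}, we get the bound
$$(c-k)(N-k)-\tbinom{c-k}2+kN-\tbinom k2-(2d+1-r)=cN-\tbinom c2-(2d+1)+r .$$
This is the claim for $k\ge2$.

If $k=1$, then $r=d$ and $c-k\ge1$. Identify $L\cong V/\C g$ with $\prod_p\C[t]/(t^{m_p})$, where $p$ runs over the roots of $g$ and $m_p$ is the multiplicity. Given the other $f_i$, condition \eqref{cong} prescribes the square of $f_1$ in this algebra. The square roots of an element of $\C[t]/(t^m)$ form a set of dimension at most $[m/2]$. Hence $f_1$ varies in dimension at most $\sum_p[m_p/2]=x(K)$ instead of $d$, which proves the claim.
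\end{proof}

We now prove Theorem~\ref{upper1}.

\vspace{1mm}
\begin{proof}
Set $\delta(K)=2d+1-\dim_\C(K^\circ)^2$. By \eqref{square}, $\delta(K)\le2k$. The matrices $S\in\ker\Pi$ with kernel $K$ lie in $\Sym^2K^\circ\cap\ker\Pi$, a space of complex dimension $\binom{N-k+1}2-(2d+1)+\delta(K)$.

Let $\mathcal G$ be the subset of the Grassmannian $G(k,V)$ on which $x(K)$ and $\delta(K)$ take given values $x$ and $\delta$. We have $k(N-k)+\binom{N-k+1}2=\binom{N+1}2-\binom{k+1}2$. So by Lemma~\ref{fiber} and \eqref{dimS}, the part of $\mathcal X$ over $\mathcal G$ has complex dimension at most
\begin{equation}\label{count}
D(d,n)+\Big(\delta-\tbinom{k+1}2\Big)+\big(x-\codim_\C\mathcal G\big).
\end{equation}
For $k=0$ this equals $D(d,n)$.

For $k\ge1$, the set $\mathcal G$ lies in $\mathcal G_x=\{K\mid x(K)\ge x\}$. This is the image of $\mathbb{P}V_x\times\mathbb{P}V_{d-2x}$ if $k=1$, and of $\mathbb{P}V_x\times G(k,V_{d-x})$ if $k\ge2$. Hence $\mathcal G_x$ is irreducible, of codimension at least $x$. It follows that \eqref{count} is at most $D(d,n)$ whenever $\delta\le\binom{k+1}2$. As $\delta\le2k$, the only cases left are $k\in\{1,2\}$ with $\delta=2k=\binom{k+1}2+1$.

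In these cases it suffices to show that the closed condition $\delta(K)=2k$ does not hold on all of $\mathcal G_x$, for then $\codim_\C\mathcal G\ge x+1$. Take $K=\langle z^2\rangle$ if $k=1$, and $K=\langle z,z^2\rangle$ if $k=2$. Then $x(K)$ has its largest possible value, $[d/2]$ or $d-1$ respectively, so $K\in\mathcal G_x$. The degrees occurring in $K^\circ$ are $\{0,1,3,\dots,d\}$ or $\{0,3,4,\dots,d\}$. Since $d\ge4$, neither set is an arithmetic progression. Thus \eqref{square} is strict and $\delta(K)<2k$.
\end{proof}

\section{The upper bound for degrees $n-1$ and $n$}\label{sec5}

\begin{theorem}\label{upper2}
If $n=d+1$ and $d\ge12$, or if $n=d\ge14$, then $\dim X_{d,n}\le D(d,n)$.
\end{theorem}

The hypothesis says that $c\in\{0,1\}$ and $N+2c\ge15$. Let $\mathcal H=(\ker\Pi)^\perp\subset\Sym^2V$, a space of real dimension $4N-2$. The functions $\ell_H=\re\langle\,\cdot\,,H\rangle$ with $H\in\mathcal H$ are the real linear functions that factor through $\Pi$. A point where $\Pi|_{\Sigma_c}$ is not a submersion is a critical point of some $\ell_H$ with $H\neq0$. We therefore introduce a class of submanifolds that is closed under passing to critical sets.

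\begin{definition}
Let $V=\C F_1\oplus\cdots\oplus\C F_q\oplus K$ be an orthogonal decomposition. Here the $F_a$ are real subspaces, $\nu=\dim_\C K\ge c$, and either $K=0$ or $K=gV_{\nu-1}$ for a binary form $g$. Fix integers $0\le p_a\le\dim F_a$. The associated {\em slice} is the set $M$ of all sums
$$S_1+\cdots+S_q+S_K,$$
where $S_a\in\Sym^2_\R F_a$ is an involution of $F_a$ with $p_a$ eigenvalues $+1$, and $S_K\in\Sigma_c(K)$.
\end{definition}

Here $\Sigma_c(K)\subset\Sym^2K$ is defined like $\Sigma_c$, using the induced Hermitian product. A slice is a connected submanifold of $\Sigma_c$, the product of $\Sigma_c(K)$ with real Grassmannians. The slice with $K=V$ is $\Sigma_c$ itself.

\begin{lemma}\label{crit}
For $H\in\mathcal H$, the critical set of $\ell_H$ on a slice has finitely many components, and each of them is a slice.
\end{lemma}

\begin{proof}
We may treat the factors separately. On the factor given by $F_a$, the function is $\mathrm{tr}(AS_a)$ for a symmetric operator $A$ on $F_a$. Its critical points are the $S_a$ commuting with $A$. They form finitely many products of Grassmannians of the eigenspaces of $A$.

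On $\Sigma_c(K)$ we may replace $H$ by its orthogonal projection $H_K$ to $\Sym^2K$. The Takagi decomposition of $H_K$ gives
$$K=\bigoplus_{\lambda>0}\C F_\lambda(H_K)\oplus K',$$
where $K'$ is the radical of the bilinear form $(f,f')\mapsto\langle f\odot f',H\rangle$ on $K=gV_{\nu-1}$. This form depends only on the product $ff'$, so it is a Hankel form on $V_{\nu-1}$. By Sylvester's theorem, the apolar ideal of a nonzero functional on $V_{2m}$ is generated by two forms whose degrees add up to $2m+2$ \cite[Section 1.3]{IK}. Hence its part of degree $m$, which is the radical of the Hankel form on $V_m$, is zero or consists of the multiples of one form. Therefore $K'$ is again of the type allowed in the definition.

By Lemma~\ref{normal}, $S_K$ is critical if and only if $H_K\in\Sym^2_\R F_1(S_K)$. If so, write $H_K=\sum\lambda_iw_i\odot w_i$ with $\lambda_i\in\R$ and $w_i$ an orthonormal basis of $F_1(S_K)$. Then $F_\lambda(H_K)$ is spanned by the $w_i$ with $\lambda_i=\lambda$ and the $\ii w_i$ with $\lambda_i=-\lambda$. Since $w\odot w=-(\ii w)\odot(\ii w)$, the matrix $S_K$ is a sum of involutions of the spaces $F_\lambda(H_K)$ and an element of $\Sigma_c(K')$. Reversing the computation shows that every such sum is critical.
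\end{proof}

For a slice $M$, let $\rho(M)$ be the real dimension of the affine hull of $\Pi(M)$. Set
$$\beta(M)=\dim M-2\rho(M),\qquad\beta^*(M)=\max\{\beta(M')\mid M'\subsetneq M\text{ a slice}\},$$
with $\max\varnothing=-\infty$.

\begin{lemma}\label{induct}
For every slice $M$,
$$\dim(M\cap\ker\Pi)\le\rho(M)+\max\{\beta(M),\ \beta^*(M)-1\}.$$
\end{lemma}

\begin{proof}
We use induction on $\dim M$, the case of a point being trivial. The points at which $\Pi$ is a submersion from $M$ to the affine hull of $\Pi(M)$ contribute at most $\dim M-\rho(M)=\rho(M)+\beta(M)$.

Let $\mathcal H(M)$ be the space of $H\in\mathcal H$ for which $\ell_H$ is constant on $M$. It has codimension $\rho(M)$ in $\mathcal H$. Every other point of $M$ is critical for $\ell_H|_M$, for some unit vector $H\in\mathcal H$ orthogonal to $\mathcal H(M)$. By Hardt's theorem, the sphere of such $H$ is a finite union of semialgebraic manifolds $B$, over each of which the components of the critical set form finitely many semialgebraic families. Let $(M_H)_{H\in B}$ be one such family. We may assume that $\rho'=\rho(M_H)$ is constant. By Lemma~\ref{crit}, each $M_H$ is a slice, and its dimension is smaller than that of $M$.

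We claim that
\begin{equation}\label{base}
\dim B\le\rho(M)-\rho'-1 .
\end{equation}
The argument is the one familiar from projective biduality. Choose semialgebraic sections $S_0(H),\dots,S_{\rho'}(H)\in M_H$ whose images under $\Pi$ span the affine hull of $\Pi(M_H)$. They are smooth on a dense open subset of $B$. Since $\ell_H$ is constant on $M_H$, we have $\ell_H(S_a(H)-S_0(H))=0$. Differentiate this along a tangent vector $\dot H$ of $B$. The vector $\dot S_a$ is tangent to $M$ at a critical point of $\ell_H$, so $\ell_H(\dot S_a)=0$. Hence $\ell_{\dot H}(S_a-S_0)=0$ for all $a$, which means $\dot H\in\mathcal H(M_H)$. Moreover, $\dot H$ is orthogonal to the subspace $\mathcal H(M)\oplus\R H$ of $\mathcal H(M_H)$. This proves \eqref{base}.

By induction, $\dim(M_H\cap\ker\Pi)\le\rho'+\beta^*(M)$. Adding \eqref{base}, we see that the family contributes at most $\rho(M)+\beta^*(M)-1$.
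\end{proof}

We now prove Theorem~\ref{upper2}.

\vspace{1mm}
\begin{proof}
Apply Lemma~\ref{induct} to $\Sigma_c$, for which $\rho=4N-2$ and $\rho+\beta=D(d,n)$. Since all quantities are integers, it suffices to show $4N-3+\beta(M)<D(d,n)+1$ for every slice $M\ne\Sigma_c$. By \eqref{dimS}, this is the inequality
\begin{equation}\label{goal}
\Phi:=\dim\Sigma_c-\dim M+2\rho(M)>8N-6 .
\end{equation}

Let $r=N-\nu\ge1$. Let $\mu$ be the largest $\dim F_a$ among the factors with $0<p_a<\dim F_a$, and let $\mu=1$ if there is no such factor. Then $1\le\mu\le r$, and the Grassmannian factors have total dimension at most $\mu r/4$. Applying \eqref{dimS} to $V$ and to $K$, we get
\begin{equation}\label{est1}
\dim\Sigma_c-\dim M\ge r\Big(\nu+\frac{r+1}2+c-\frac\mu4\Big).
\end{equation}

Next we bound $\rho(M)$. The differences of elements of $\Sigma_c(K)$ span all of $\Sym^2K$ over $\R$. For $0<p_a<\dim F_a$, the differences of the involutions $S_a$ span the traceless part of $\Sym^2_\R F_a$. Both statements follow from irreducibility, under $U(K)$ and $O(F_a)$ respectively. Let $\kappa=\dim_\C K^2$, so that $\kappa=2\nu-1$ for $\nu\ge1$ and $\kappa=0$ for $\nu=0$. By \eqref{square}, the image under $\Pi$ of the traceless part belonging to the largest such factor spans a complex space of dimension at least $2\mu-2$. Modulo $K^2$, this image therefore has real dimension at least $2\mu-2-\kappa$. Hence
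\begin{equation}\label{est2}
\rho(M)\ge\max\{2\kappa,\ \kappa+2\mu-2\}.
\end{equation}
We verify \eqref{goal} in three cases, using $N/2+c\ge15/2$.

{\bf (1)} $\nu\ge1$ and $\mu\le\nu+\frac12$. By \eqref{est1} and $\rho(M)\ge2\kappa$,
$$\Phi\ge r\Big(\frac N2+c+\frac\nu4+\frac38\Big)+8\nu-4>8r+8\nu-4=8N-4 .$$

{\bf (2)} $\nu\ge1$ and $\nu+\frac12<\mu\le r$. Now \eqref{est1} and $\rho(M)\ge\kappa+2\mu-2$ give a lower bound for $\Phi$ that is affine in $\mu$. At $\mu=\nu+\frac12$ it is the bound in (1). At $\mu=r$ it equals
$$r\Big(N-\frac{3r}4+\frac12+c\Big)+4N-6 .$$
The first term is concave in $r$, and $N/2\le r\le N$. Its values at $r=N/2$ and $r=N$ are $N(\frac{5N}{16}+\frac14+\frac c2)$ and $N(\frac N4+\frac12+c)$. Both exceed $4N$, whether $c=0$ and $N\ge15$, or $c=1$ and $N\ge13$.

{\bf (3)} $\nu=0$. Then $c=0$ and $r=N\ge15$, and
$$\Phi\ge N\Big(\frac{N+1}2-\frac\mu4\Big)+4\mu-4 .$$
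This is affine in $\mu\in[1,N]$. Its values at the two ends are $N(\frac N2+\frac14)$ and $N(\frac N4+\frac12)+4N-4$. Both exceed $8N-6$ for $N\ge15$.
\end{proof}

\section{The dimension of the moduli space}\label{sec6}

We can now prove Theorem~\ref{thmB}.

\vspace{1mm}
\begin{proof}
The group $U(1)\times SU(2)$ has dimension $4$. So Theorem~\ref{lower} and Proposition~\ref{moduli} give $\dim\M_{d,n}\ge D(d,n)-4$.

In cases (1)--(3), Theorems~\ref{upper1} and~\ref{upper2} show that the points of $X_{d,n}$ with finite stabilizer contribute at most $D(d,n)-4$ to $\dim\M_{d,n}$. Suppose $S$ has an infinite stabilizer. After moving $S$ in its orbit, it is fixed by a one-parameter subgroup of the diagonal torus. Then $S$ is supported on a single anti-diagonal $i+j=k$, and after applying the Weyl reflection we may assume $k\le d$.

For each $k$, the matrices of this kind in $\ker\Pi$ form a complex vector space of dimension $[k/2]$. Modulo $U(1)$, they contribute at most $d-1$. If $n\le2d$, they contribute at most $d-2$, because the largest singular value is then $1$. It remains to compare these numbers with $D(d,n)-4$.
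\begin{itemize}
\item If $n=2d+1$ and $d\geq4$, then $D(d,n)-4=d^2-d-4\ge d-1$.
\item If $d+2\le n\le2d$ and $d\ge4$, then $D(d,n)-4\ge\binom d2-4\ge d-2$.
\item If $n\le d+1$ and $d\ge12$, then $D(d,n)-4\ge(d^2-5d-10)/2\ge d-2$.
\end{itemize}
This proves the upper bound.
\end{proof}

The next example shows that the formula cannot be extended to all the remaining pairs.

\begin{example}\label{six}
{\rm For $d=n=k=6$, equation \eqref{polygon} reads
$$2x_0+12x_1+30x_2+20x_3=0 .$$
For $28\le t\le32$ we can choose unimodular $x_i$, depending continuously on $t$, with $2x_0+30x_2=t=-(12x_1+20x_3)$. The function
$$\Big|\sum_{i=0}^6(-1)^is_{i,6-i}\Big|=|2x_0-2x_1+2x_2-x_3|$$
is invariant under $U(1)\times SU(2)$, since it measures the component of $S$ in the trivial summand of $\Sym^2V$. It equals $7$ at $t=32$ and is smaller for $t<32$. Hence $\dim\M_{6,6}\ge1$, whereas $D(6,6)-4=-2$.}
\end{example}

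We end with two questions that our arguments leave open.

\medskip
\textbf{Question 1}: Does the formula of Theorem~\ref{thmB} hold for $(d,d+1)$ with $5\le d\le11$ and for $(d,d)$ with $7\le d\le13$? Is $\dim\M_{6,6}=1$?

\medskip
\textbf{Question 2}: What are the analogues of Theorems~\ref{thmA} and~\ref{thmB} for the nonholomorphic members of the Veronese sequence?

\begin{thebibliography}{99}

\bibitem{BO} S. Bando and Y. Ohnita, Minimal 2-spheres with constant curvature in $P_n(\C)$, {\em J. Math. Soc. Japan} 39 (1987), 477--487.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic Geometry}, Springer, 1998.

\bibitem{BJRW} J. Bolton, G. R. Jensen, M. Rigoli and L. M. Woodward, On conformal minimal immersions of $S^2$ into $\C P^n$, {\em Math. Ann.} 279 (1988), 599--620.

\bibitem{Calabi} E. Calabi, Isometric imbedding of complex manifolds, {\em Ann. of Math.} 58 (1953), 1--23.

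\bibitem{CXX} Q.-S. Chi, Z. Xie and Y. Xu, Structure of minimal 2-spheres of constant curvature in the complex hyperquadric, {\em Adv. Math.} 391 (2021), 107967. Statements and numbering are quoted from arXiv:1903.11641.

\bibitem{CZ} Q.-S. Chi and Y. Zheng, Rigidity of pseudo-holomorphic curves of constant curvature in Grassmann manifolds, {\em Trans. Amer. Math. Soc.} 313 (1989), 393--406.

\bibitem{HJ} R. A. Horn and C. R. Johnson, {\em Matrix Analysis}, 2nd ed., Cambridge University Press, 2013.

\bibitem{IK} A. Iarrobino and V. Kanev, {\em Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{JJ1} X. Jiao and Z. Jie, Strongly isotropic minimal two-spheres of constant curvature in complex hyperquadrics and quaternionic projective spaces, arXiv:2612.03726.

\bibitem{JJ2} Z. Jie and X. Jiao, Veronese classification of constant-curvature minimal two-spheres in complex hyperquadrics, arXiv:2611.34191.

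\bibitem{MNT} O. Macia, Y. Nagatomo and M. Takahashi, Holomorphic isometric embeddings of the projective line into quadrics, arXiv:1408.3178.

\bibitem{MMS} W. Marzantowicz, D. de Mattos and E. L. dos Santos, Bourgin--Yang versions of the Borsuk--Ulam theorem for $p$-toral groups, arXiv:1302.1494.

\bibitem{PWX} C. Peng, J. Wang and X. Xu, Minimal two-spheres with constant curvature in the complex hyperquadric, {\em J. Math. Pures Appl.} 106 (2016), 453--476.

\end{thebibliography}

\end{document}
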